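\documentclass[pra,aps,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Magic depths for the resonant excitations of a condensate in an optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an interband resonance of a Bose-Einstein condensate in a modulated 1D optical lattice is immune to interactions. Within Gross-Pitaevskii theory, and for any strength of the repulsion, we prove that every line is shifted upward in a shallow lattice and downward in a deep one. Every line therefore has a magic depth at which its shift vanishes. No line, not even the intrasite dipole line, keeps its frequency over a range of densities. All but finitely many lines have exactly one magic depth, and these depths converge to a value fixed by the equation of state. For weak interactions we find magic depths near 12.2 recoil energies for the dipole line, 4.8 for the breathing line and 10.2 for high bands.
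\end{abstract}
\maketitle

Modulating the phase or the amplitude of an optical lattice transfers atoms between bands \cite{Denschlag}. The resulting lines serve to measure the lattice depth, and they restrict the frequencies available for Floquet engineering \cite{Eckardt,Weinberg,Strater}. Interband couplings also act as beam splitters in trapped interferometers, where ``magic'' band structures suppress the sensitivity to depth noise \cite{Chai}. With a condensate, the lines depend in addition on the atomic density.

This dependence is described by the Bogoliubov bands, which have been computed numerically \cite{Berg,Kramer} and measured by Bragg spectroscopy \cite{Fabbri,Ernst}. Its two extreme regimes are known. In a uniform gas, repulsion raises the excitation frequencies \cite{Stenger}. In a harmonic well, the interaction of the first two excited states with the condensate is reduced by factors $1/2$ and $3/8$ \cite{Leskinen}, and the dipole frequency is protected by Kohn's theorem \cite{Kohn}.

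Cabrera-Guti\'errez \emph{et al.} \cite{Source} studied the 1 and 2-phonon lines experimentally and numerically at selected depths. They sorted them into lines sensitive to interactions and lines immune to them, the latter being attributed to the intrasite dipole mode. The same immunity is invoked for depth calibration \cite{Calib}.

In this article, we treat all lines, all depths and all repulsive interaction strengths. We show that immunity occurs at isolated depths and that every line has such a depth. The uniform and harmonic regimes suggest this for the bands above the second. They do not settle the dipole line, whose shift vanishes in the harmonic approximation, nor finite interaction strengths, nor the number of such depths. We have not found these results in earlier work.

Section~\ref{sec:model} introduces the model and Sec.~\ref{sec:results} states the results. Their proof is completed in Sec.~\ref{sec:deep} for deep lattices and in Sec.~\ref{sec:high} for high bands. Section~\ref{sec:values} gives values for the lowest lines and discusses the external confinement.

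\section{Model and selection rules}
\label{sec:model}

For a lattice of spacing $d$, we measure lengths in units of $d/2\pi$. Energies and frequencies are in units of $E_L=h^2/(2md^2)=4E_R$, with $E_R$ the recoil energy. The single-particle Hamiltonian is
\begin{equation}
H=-\partial_x^2+U,\qquad U=s\sin^2(x/2),
\end{equation}
where $s$ is the depth called $s_0$ in Ref.~\cite{Source}. The modulation conserves quasi-momentum, so all functions are $2\pi$-periodic. We write $\av{f}$ for the average over a cell and $\|f\|^2=\av{f^2}$. The eigenvalues of $H$ are $\lambda_1<\lambda_2\le\lambda_3<\dots$. Its normalized eigenfunctions $u_n$ are Mathieu functions, even for odd $n$ and odd for even $n$. We set $j=\lfloor n/2\rfloor$.

Let $g\ge0$ be the coupling constant times the mean density. The condensate $\phi>0$, of density $\rho=\phi^2$, minimizes ${\cal E}=\av{\phi H\phi}+g\av{\rho^2}/2$ with $\av{\rho}=1$. It is unique because ${\cal E}$ is convex in $\rho$, and hence even. It obeys
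\begin{equation}
L\phi=0,\qquad L=H+g\rho-\mu .
\label{gp}
\end{equation}
Since $L(\phi\chi)=-(\rho\chi')'/\phi$, the operator $L$ is nonnegative and $\phi$ is its only zero mode. Averaging Eq.~(\ref{gp}) against $\phi$ gives
\begin{equation}
\mu\ge\lambda_1+g\av{\rho^2}.
\label{mu}
\end{equation}

The Bogoliubov equations read
\begin{equation}
Ly=\omega z,\qquad L_+z=\omega y,\qquad L_+=L+2g\rho .
\label{bdg}
\end{equation}
We label their frequencies $0=\omega_1<\omega_3<\dots$ for even modes and $\omega_2<\omega_4<\dots$ for odd modes. Then $\omega_n(s,0)=\lambda_n-\lambda_1$. We call $\omega_n$ ``line $n$''; $n=2$ is the intrasite dipole mode and $n=3$ the breathing mode. For $g>0$ and each parity, the $\omega_n^2$ are the min-max values of
\begin{equation}
R[y]=\av{yLy}/\av{yL_+^{-1}y}.
\label{minmax}
\end{equation}
For odd modes $L$ is invertible, and $L$ and $L_+$ can be exchanged in $R$.

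These frequencies also locate the multiphonon lines of a weak drive at frequency $\Omega$. At order $p$ in the drive amplitude, the response at $p\Omega$ obeys Eqs.~(\ref{bdg}) with a source built from lower orders, so it is resonant for $p\Omega=\omega_n$. Amplitude modulation preserves parity. For phase modulation, a reflection is equivalent to a change of sign of the amplitude, so order $p$ has parity $(-1)^p$. We recover the selection rules of Ref.~\cite{Source}, and see that all lines ending on band $n$ are immune together.

\section{Interaction shifts and magic depths}
\label{sec:results}

We define the shift coefficient of line $n\ge2$ by
\begin{equation}
\Sigma_n(s,g)=\frac{\omega_n(s,g)-\omega_n(s,0)}{g}.
\end{equation}
At $g=0$ it reduces to the usual Hartree-Fock expression
\begin{equation}
\delta_n(s)=2\av{u_1^2u_n^2}-P,\qquad P=\av{u_1^4},
\label{delta}
\end{equation}
where $P$ is the factor that renormalizes the coupling constant in Ref.~\cite{Kramer}. A \emph{magic depth} is a zero of $\Sigma_n(\cdot,g)$. For $g>0$, the line then sits exactly at its noninteracting frequency. For $g=0$, its shift vanishes to first order. We also introduce
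\begin{eqnarray}
\Sigma_\infty(s,g)&=&2-(\mu-\lambda_1)/g,\\
C(s,g)&=&s/2-\av{U\rho}+g\left(1-\av{\rho^2}/2\right),
\end{eqnarray}
with $\Sigma_\infty(s,0)=2-P$. Our results are the following.

\medskip
\noindent\textbf{(A)} \emph{Let $g\ge0$. For small enough $s$ all the $\Sigma_n$ are positive, and for large enough $s$ they are all negative. Each line has a finite, nonempty set of magic depths.}

\medskip
\noindent\textbf{(B)} \emph{The function $\Sigma_\infty(\cdot,g)$ has exactly one zero $s_\infty(g)$, which is simple. For every $G>0$ there is an $n_0$ such that, for $n\ge n_0$ and $0\le g\le G$, line $n$ has exactly one magic depth,}
\begin{equation}
s_n(g)=s_\infty(g)-\frac{C}{|\partial_s\Sigma_\infty|}\,\frac{1}{j^2}+O(j^{-3}).
\label{law}
\end{equation}
\emph{The coefficient is evaluated at $s_\infty(g)$, where $C>0$.}

\medskip
\noindent\textbf{(C)} \emph{At a fixed depth, no $\omega_n$ is constant on an interval of $g$. At a fixed $(s,g)$, only finitely many $\Sigma_n$ vanish.}

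\medskip
We first show that $\Sigma_n$ is real analytic for $s,g\ge0$. The operator $L_+$ is positive on the functions orthogonal to $\phi$. The linearization of Eq.~(\ref{gp}) and of the normalization is therefore invertible, and $\phi$ and $\mu$ are analytic by the implicit function theorem.

Next, each $\omega>0$ is simple within its parity class. We use a positivity argument familiar from fourth-order equations \cite{Leighton}. With $y=-\phi a$ and $z=\phi b$, Eqs.~(\ref{bdg}) become
\begin{equation}
(\rho a')'=\omega\rho b,\qquad (\rho b')'=2g\rho^2b+\omega\rho a .
\end{equation}
Two independent modes of equal parity could be combined so that $a(0)=a'(0)=0$, with $(b(0),b'(0))$ equal to $(1,0)$ or $(0,1)$. The equations then make $a$, $a'$, $b$ and $b'$ positive on $(0,\pi]$. This contradicts $b'(\pi)=0$ for even modes and $b(\pi)=0$ for odd modes. The problem being self-adjoint, analytic perturbation theory \cite{Kato} applies to $\omega_n$, and hence to $\Sigma_n$.

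Two limits are immediate. At $s=0$ we have $\omega_n=j\sqrt{j^2+2g}$, so that
\begin{equation}
\Sigma_n(0,g)>0 .
\label{shallow}
\end{equation}
For large $g$, we evaluate Eq.~(\ref{gp}) at the extrema of $\phi$. This gives $g\max\rho\le\mu$ and $g\min\rho\ge\mu-s$, whence $\min\rho\ge1-s/g$. Since $L_+\ge2g\rho$, we have $R[\phi\chi]\ge2g\av{\rho\chi'^2}/\av{\chi^2}$, and therefore
\begin{equation}
\omega_n^2\ge2j^2(g-s).
\label{largeg}
\end{equation}
An analytic function of $g$ that diverges cannot be constant on an interval. This proves the first statement of (C).

We shall also use that $\rho$ decreases strictly on $(0,\pi)$ when $s>0$. Differentiating Eq.~(\ref{gp}) gives
\begin{equation}
L_+\phi'=-U'\phi .
\label{transl}
\end{equation}
Here $U'>0$ on $(0,\pi)$, $\phi'$ vanishes at both ends, and $L_+$ is positive on odd functions. The maximum principle yields $\phi'<0$.

\section{Shifts in deep lattices}
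\label{sec:deep}

In this section $s\to\infty$ with $0\le g\le G$. We rely on the harmonic approximation \cite{DLMF,Simon}. For fixed $n$,
\begin{equation}
\lambda_n=\left(n-\tfrac12\right)\sqrt s-\frac{(2n-1)^2+1}{32}+O(s^{-1/2}).
\label{mathieu}
\end{equation}
In the variable $X=s^{1/4}x/\sqrt2$, the function $u_n$ has an asymptotic expansion in powers of $s^{-1/2}$, given by perturbation theory about the $(n-1)$th Hermite function. The expansion holds in the norm $L^2$ and, by the eigenvalue equation, in $H^1$ and $L^4$. Its leading term gives
\begin{equation}
\frac{P}{s^{1/4}}\to\sqrt\pi,\qquad
\frac{\av{u_1^2u_n^2}}{P}\to\frac{1}{4^{n-1}}\binom{2n-2}{n-1}.
\label{overlap}
\end{equation}
The last ratio equals $1/2$ for $n=2$ and is at most $3/8$ for $n\ge3$.

The condensate stays close to $u_1$. Comparing their energies gives $\av{\phi(H-\lambda_1)\phi}\le gP/2=O(s^{1/4})$. The gap above $\lambda_1$ is of order $\sqrt s$, so $h=\phi-u_1$ obeys $\|h\|^2=O(s^{-1/4})$ and $\|h'\|^2\le\av{hHh}=O(s^{1/4})$. The inequality $\max h^2\le\|h\|^2+2\pi\|h\|\|h'\|$ shows that $h$ is bounded. Applied to $u_1$, it gives $\max u_1^2=O(s^{1/4})$. Hence
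\begin{equation}
\max|\rho-u_1^2|=O(s^{1/8}),\quad \av{\rho^2}=P+O(s^{1/8}),
\label{close}
\end{equation}
while $\max\rho=O(s^{1/4})$ and $\mu=O(\sqrt s)$.

\emph{Lines $n\ge3$.} For $\|y\|=1$, the Cauchy-Schwarz inequality gives $\av{yL_+^{-1}y}\ge1/\av{yL_+y}$. Thus
\begin{equation}
R[y]\le\av{yLy}\av{yL_+y}\le\av{y(H+2g\rho-\mu)y}^2 .
\end{equation}
By min-max, $\omega_n$ lies below the corresponding eigenvalue of $H+2g\rho-\mu$. Let $v_t$ be the normalized eigenfunction of $H+2tg\rho$ that continues $u_n$. The Hellmann-Feynman theorem and Eq.~(\ref{mu}) give
\begin{equation}
\Sigma_n\le2\int_0^1\av{\rho v_t^2}\,dt-\av{\rho^2}.
\label{hf}
\end{equation}
At $g=0$ this is the equality (\ref{delta}).

For fixed $n$, the perturbation $2tg\rho$ is $O(s^{1/4})$ and the level spacing is of order $\sqrt s$. Hence $\|v_t-u_n\|=O(s^{-1/4})$ and $\av{\rho v_t^2}=\av{u_1^2u_n^2}+O(s^{1/8})$. By Eq.~(\ref{overlap}), $\Sigma_n\le-[1/4+o(1)]P$ for $n\ge3$.

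We also need a bound that is uniform in $n$, including the bands near the top of the barriers. By Eq.~(\ref{mathieu}), there is a fixed $n_1$ such that, for large $s$ and all $n\ge n_1$, the eigenvalue $\lambda$ of $v=v_t$ exceeds $10^4\sqrt s$. Let $\ell=\min(\pi,\sqrt{\lambda/s})$. On $[0,\ell]$, both $U$ and $2tg\rho$ are monotonic and at most $\lambda/4$. The function $Q=\lambda-U-2tg\rho$ thus lies between $\lambda/2$ and $\lambda$, and its total variation is at most $\lambda/2$.

Set $F=v'^2+Qv^2$. Then $|F'|=|Q'|v^2\le2|Q'|F/\lambda$, so $F$ varies by less than a factor 3 on $[0,\ell]$. We integrate by parts, using $v(0)v'(0)=0$ and $\int_0^\pi v^2=\pi$:
\begin{eqnarray}
\frac{\ell\max F}{3}&\le&\int_0^\ell F=v(\ell)v'(\ell)+2\int_0^\ell Qv^2\nonumber\\
&\le&\frac{\max F}{\sqrt{2\lambda}}+2\pi\lambda .
\end{eqnarray}
As $\ell\sqrt{2\lambda}\ge6$, we get $\max F\le12\pi\lambda/\ell$, and so $v^2\le24\pi/\ell$ on $[0,\ell]$. On $[\ell,\pi]$ we have $\rho\le\pi/\ell$, because $\rho$ decreases and has unit mean. Therefore $\av{\rho v^2}\le25\pi/\ell$. With $1/\ell\le1/\pi+s^{1/4}/100$, Eq.~(\ref{hf}) becomes
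\begin{equation}
\Sigma_n\le50+\left[\pi/2-\sqrt\pi+o(1)\right]s^{1/4}
\end{equation}
for all $n\ge n_1$, and the bracket is negative for large $s$. Adding the finitely many lines below $n_1$, we obtain a depth $S$ such that
\begin{equation}
\Sigma_n(s,g)<0\quad\mbox{for } s\ge S,\ n\ge3,\ 0\le g\le G .
\label{red}
\end{equation}

\emph{Dipole line at fixed $g>0$.} The leading terms of Eq.~(\ref{hf}) cancel for $n=2$. We use instead a bound of the sum-rule type \cite{Stringari}, with $\phi'$ as trial function:
\begin{equation}
\omega_2^2\le\av{\phi'L_+\phi'}/\av{\phi'L^{-1}\phi'} .
\end{equation}
Let $W=\av{U\rho}$. By Eq.~(\ref{transl}), the numerator is $\av{U''\rho}/2=(s-2W)/4$. For the denominator, $L(\phi\chi)=\phi'$ is solved by $\rho\chi'=(f-\rho)/2$. Periodicity of $\chi$ fixes $f=1/\av{1/\rho}$, which is Leggett's superfluid fraction \cite{Leggett}. The denominator is then $-\av{\rho\chi'}/2=(1-f)/4$, so
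\begin{equation}
(1-f)\,\omega_2^2\le s-2W .
\label{sumrule}
\end{equation}

A virial identity bounds $W$ from below. Let $K=\av{\phi'^2}$ and $I=g\av{\rho^2}/2$. The function $T=\phi'^2+(\mu-U)\rho-g\rho^2/2$ satisfies $T'=-U'\rho$ and $\av{T}=2K+I$. Integrating $xT'$ over $[0,\pi]$ gives
\begin{equation}
2K+I=T(\pi)+\av{|xU'|\rho}.
\end{equation}
For $\mu\le s$ we have $T(\pi)\le0$. Moreover $|xU'|\le2U$ on $[-\pi,\pi]$, because $\tan(x/2)\ge x/2$ on $[0,\pi)$. Hence $2K+I\le2W$. Together with $K+W\ge\lambda_1$, this gives $2W\ge\lambda_1+I/2$, and Eq.~(\ref{sumrule}) becomes
\begin{equation}
(1-f)\,\omega_2^2\le s-\lambda_1-g\av{\rho^2}/4 .
\label{dipole}
\end{equation}

The fraction $f$ is exponentially small. Indeed, $\phi''\ge s\phi/9$ on $[\pi/3,\pi]$ for large $s$, with $\phi'(\pi)=0$ and $\rho(\pi/3)\le3$. Comparison with $\cosh[\sqrt s(\pi-x)/3]$ gives $f\le2\rho(\pi/2)=O(e^{-\pi\sqrt s/9})$. By Eq.~(\ref{mathieu}), both $s-\lambda_1$ and $(\lambda_2-\lambda_1)^2$ equal $s-\sqrt s/2+O(1)$. We conclude that
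\begin{equation}
\omega_2^2(s,g)-\omega_2^2(s,0)\le-\frac{\sqrt\pi}{4}\,g\,s^{1/4}+O(s^{1/8}),
\end{equation}
which is negative for large $s$.

\emph{Dipole line at $g=0$.} Here we need the first anharmonic correction. We have $2H/\sqrt s=-\partial_X^2+X^2-\epsilon X^4+\dots$ with $\epsilon=1/(6\sqrt s)$. To first order,
\begin{eqnarray}
u_1&\propto&\left[1+\epsilon(X^4+3X^2)/8\right]e^{-X^2/2},\nonumber\\
u_2&\propto&\left[1+\epsilon(X^4+5X^2)/8\right]Xe^{-X^2/2}.
\end{eqnarray}
After normalization, Gaussian integrals show that $P$ and $2\av{u_1^2u_2^2}$ equal $\sqrt\pi s^{1/4}$ times $1-21\epsilon/32$ and $1-45\epsilon/32$ respectively. Hence
\begin{equation}
\delta_2=-\frac{\sqrt\pi}{8}\,s^{-1/4}+O(s^{-3/4}).
\end{equation}

For each $g\ge0$, all lines are thus shifted downward beyond some depth. By Eq.~(\ref{shallow}) and analyticity, each $\Sigma_n(\cdot,g)$ changes sign and has finitely many zeros.

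\section{Shifts of high bands}
\label{sec:high}

We begin with the limiting function and show that
\begin{equation}
\partial_s\Sigma_\infty<0\quad\mbox{for } s>0,\ g\ge0 .
\label{mono}
\end{equation}
The reason is that repulsion pushes the atoms toward the barriers. Let $\eta=\partial_g\ln\phi$ and $\sigma=\partial_g(g\rho)=\rho(1+2g\eta)$, so that $\av{\rho\eta}=0$ and $\av{\sigma}=1$. Differentiating Eq.~(\ref{gp}) with respect to $g$ gives
\begin{equation}
(\rho\eta')'=\rho\,(\sigma-\partial_g\mu).
\label{eta}
\end{equation}
Averaging against $1+2g\eta$ yields $\partial_g\mu=\av{\sigma^2}+2g\av{\rho\eta'^2}>0$. At a global minimum of $\eta$, Eq.~(\ref{eta}) gives $\sigma\ge\partial_g\mu>0$. Hence $1+2g\eta>0$ everywhere.

Suppose that $\eta'<0$ on a maximal interval $(\alpha,\beta)\subset(0,\pi)$. Then $\rho\eta'$ vanishes at both ends, and Eq.~(\ref{eta}) requires $\sigma(\alpha)\le\partial_g\mu\le\sigma(\beta)$. But on this interval $\sigma$ is a product of two positive nonincreasing factors, and $\rho$ decreases strictly. This is a contradiction, so $\eta$ is nondecreasing on $[0,\pi]$. It is not constant, since Eq.~(\ref{eta}) would then make $\rho$ constant.

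Now let $\zeta(g)=\av{\rho\sin^2(x/2)}$. Its derivative $2\av{\rho\eta\sin^2(x/2)}$ is twice the covariance of two nonconstant nondecreasing functions on $[0,\pi]$, and is therefore positive. For the minimal energy we have $\partial_s{\cal E}=\zeta$ and $\mu={\cal E}+g\partial_g{\cal E}$. It follows that
\begin{equation}
-\partial_s\Sigma_\infty=\frac{\zeta(g)-\zeta(0)}{g}+\partial_g\zeta>0,
\end{equation}
which is Eq.~(\ref{mono}). Furthermore $\Sigma_\infty(0,g)=1$, and $\Sigma_\infty\le2-\av{\rho^2}\to-\infty$ by Eqs.~(\ref{mu}) and (\ref{close}). Thus $\Sigma_\infty$ has a single zero $s_\infty(g)$, and it is simple. At this zero $\av{\rho^2}\le2$. Also $\av{U\rho}<s/2$, because $\rho$ decreases on $(0,\pi)$. Hence $C>0$ there.

We now compare $\Sigma_n$ with $\Sigma_\infty$ on the rectangle $[0,S]\times[0,G]$, enlarging $S$ so that it exceeds $s_\infty(g)$ for all $g\le G$. In the variables $z\pm y$, Eqs.~(\ref{bdg}) are the eigenvalue problem of
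\begin{equation}
\begin{pmatrix}-\partial_x^2&0\\0&\partial_x^2\end{pmatrix}
+\begin{pmatrix}Y&w\\-w&-Y\end{pmatrix},
\end{equation}
with $Y=U+2g\rho-\mu$ and $w=g\rho$. These two functions extend holomorphically to a complex neighborhood of the rectangle. Their Fourier coefficients $Y_k$ and $w_k$ decay faster than any power of $k$, uniformly on this neighborhood.

Within a parity class, the eigenvalue $j^2$ of the first matrix is simple. For large $j$ it lies at a distance $2j-1$ from the others. Its perturbation series then converges, with a term of order $p$ bounded by $c^pj^{1-p}$ for some constant $c$ \cite{Kato}. By continuity from $s=g=0$, the sum is $\omega_n$.

Up to errors $O(j^{-3})$, the first order is $\av{Y}$, and we subtract this constant from the perturbation. The second order is
\begin{equation}
\sum_{1\le k<j}\frac{2Y_k^2}{4j^2-k^2}-\frac{\av{w^2}}{2j^2}.
\end{equation}
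At third order, the terms containing $w$ are $O(j^{-3})$. The others give $-(4j^2)^{-1}\sum Y_kY_lY_m/(km)$, summed over nonzero integers with $k+l+m=0$. This sum vanishes on symmetrization, since $1/(km)+1/(kl)+1/(lm)=0$. We are left with
\begin{equation}
\omega_n=j^2+\av{Y}+\frac{\av{Y^2}-\av{Y}^2-2\av{w^2}}{4j^2}+O(j^{-3}).
\end{equation}
We subtract the value at $g=0$ and divide by $g$:
\begin{equation}
\Sigma_n=\Sigma_\infty-C/j^2+O(j^{-3}).
\label{high}
\end{equation}
Before the division, the remainder is holomorphic and vanishes at $g=0$. By Cauchy's estimates, Eq.~(\ref{high}) therefore holds uniformly on the rectangle and can be differentiated in $s$.

For large $n$, the function $\Sigma_n$ consequently has exactly one zero in $[0,S]$, given by Eq.~(\ref{law}). It has none beyond $S$, by Eq.~(\ref{red}). This proves (B).

Equations (\ref{high}) and (\ref{shallow}) also show that all the $\Sigma_n$ are positive on a common interval of small depths, which completes (A). Finally, at any $(s,g)$ either $\Sigma_\infty\neq0$, or $\Sigma_\infty=0$ and $C>0$. In both cases $\Sigma_n\ne0$ for large $n$, which completes (C).

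\section{Lowest lines and external confinement}
\label{sec:values}

For weak interactions, the magic depths follow from Mathieu functions alone. The Fourier coefficients $\alpha_k$ of $u_n$ obey
\begin{equation}
(k^2+s/2-\lambda_n)\,\alpha_k=\frac s4(\alpha_{k-1}+\alpha_{k+1}).
\end{equation}
With $r_k=\av{u_1^2\cos kx}$ and $c_k=\av{u_n^2\cos kx}$, Eq.~(\ref{delta}) reads
\begin{equation}
\delta_n=1+2\sum_{k\ge1}r_k(2c_k-r_k).
\label{series}
\end{equation}
Five terms suffice for $s\le5$. For example, at $s=3$ and $n=2$,
\begin{eqnarray*}
r_k&=&0.6980,\ 0.2614,\ 0.0576,\ 0.0082,\dots\\
c_k&=&0.2328,\ -0.4511,\ -0.2266,\ -0.0484,\dots
\end{eqnarray*}
so that $\delta_2\simeq0.006$. Table~\ref{tab} collects such values. They were evaluated by hand and the zeros were interpolated. They carry no certified error bounds and play no role in the proofs.

\begin{table}[t]
\caption{First-order shift coefficients from Eq.~(\ref{series}) and the corresponding magic depths, in units of $E_L=4E_R$. All coefficients equal 1 at $s=0$.}
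\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $s=1$ & $s=2$ & $s=3$ & $s=5$ & magic $s$\\
\hline
$\delta_2$ & 0.633 & 0.217 & 0.006 & $-0.135$ & 3.05\\
$\delta_3$ & 0.204 & $-0.675$ & $-1.108$ & $-1.352$ & 1.19\\
$\delta_4$ & 0.585 & 0.029 & $-0.367$ & $-0.878$ & 2.06\\
$\delta_5$ & 0.584 & 0.019 & $-0.409$ & $-1.081$ & 2.04\\
$2-P$ & 0.640 & 0.184 & $-0.118$ & $-0.494$ & 2.56\\
\end{tabular}
\end{ruledtabular}
\end{table}

The table refines the classification of Ref.~\cite{Source}, whose main simulations use $s=4.86$. Near this depth the dipole line is indeed the least sensitive of the four. At $s=1$, however, it is the most sensitive. The 2-phonon line to band 3, reported as unaffected, moves by $g\delta_3/2$, about five times as much as the dipole line at $s=5$.

This shift is easily missed at low density. For a wave function of unit norm spread over $N_s$ sites, the interaction parameter $\beta=0.8$ of Ref.~\cite{Source} corresponds to $g\simeq0.16/N_s$. The shift is then about $0.14/N_s$ in the frequency unit of those simulations. Their modulation lasts 100 time units, which does not resolve it for a cloud covering many sites.

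We finally consider a weak external trap. This paragraph relies on the local density approximation \cite{Stenger,Kramer} and is not part of the proved statements. The local value of $g$ ranges from 0 at the edge of the cloud to $g_c$ at its center, so line $n$ spreads over the values taken by $\omega_n(s,g)$ on $[0,g_c]$. For small $g_c$ and a 3D Thomas-Fermi profile, the line shape is that of Ref.~\cite{Stenger} rescaled by $\delta_n$. Its mean shift and rms width are
\begin{equation}
\frac47\,\delta_n g_c\qquad\mbox{and}\qquad\sqrt{\frac{8}{147}}\,|\delta_n|\,g_c .
\end{equation}
At a zero of $\delta_n$, both drop to $O(g_c^2)$. At a magic depth for $g_c$, the center and the edge of the cloud resonate at the same frequency. The broadening due to the finite size of the cloud and the finite pulse duration remains.

To conclude, we have shown that in mean-field theory every interband line becomes immune to interactions at suitable lattice depths, for any strength of the repulsion, and that none is immune over a range of densities. Uniqueness of the magic depth is proved for all but finitely many lines, with a threshold $n_0$ that we have not made explicit. For the lowest lines it is suggested by Table~\ref{tab} but remains unproved. Damping and shifts beyond mean field are outside our model. The predicted depths, between about 5 and 12 recoil energies for weak interactions, are routinely reached. They can be tested by following a line as the atom number is varied on either side of its magic depth.

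\end{document}
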